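\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kde}{\textsc{kde}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\eps}{\varepsilon}

\title{Monotonicity in the Bandwidth, and Geometric Inference\\ on Kernel Density Estimates without Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a monotonicity law for the topology of Gaussian kernel density estimates. When the bandwidth grows from $\sigma$ to $\sigma'$, the degree-$k$ homology of the superlevel set at level $\ell$ maps canonically to that at the \emph{higher} level $(\sigma'/\sigma)^k\ell$, although these sets need not be nested. The exponent is optimal. The same principle gives geometric inference with no regularity assumption: for every compact set of finite $k$-dimensional measure, and at every bandwidth, an explicit superlevel set carries all of its $k$-cycles. It also gives two dimension-free inequalities with constant one. A $k$-dimensional feature of $n$ points has death-to-birth ratio at most $n^{1/k}$, and a compact subset of Euclidean space with Hausdorff content $\HC_m$ can be filled within any distance greater than $\HC_m^{1/m}$. The filling has content at most $c^m\,\HC_m$, which is the Euclidean case of a content bound conjectured by Avvakumov and Nabutovsky.
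\end{abstract}

\section{Introduction}

Geometric inference asks which features of an unknown shape can be read from data sampled near it. Kernel density estimates are an attractive input for this task, since they tolerate outliers and subsampling. Phillips, Wang, and Zheng~\cite{PWZ} put this use on a formal footing. They showed that the kernel distance, whose sublevel sets are the superlevel sets of a Gaussian kernel density estimate, is distance-like, and they related these sets to a solid shape of positive reach. They left open how persistence should be understood when the bandwidth varies along with the level, and whether reach can be traded for a weaker condition.

We address both questions through one principle. Blurring can fill a $k$-dimensional hole, but it cannot thin the cycle around the hole faster than it thins a flat $k$-plane. This holds for every measure and in every ambient dimension. Because it assumes nothing about the data, it also yields sharp bounds on how large a hole a given amount of data can enclose.

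\subsection{Kernel Density Estimates at All Bandwidths}

For a finite measure $\nu$ on $\R^d$, a bandwidth $\sigma>0$, and a level $\ell>0$, write
\[
\kde_{\nu,\sigma}(x)=\int e^{-\|x-p\|^2/2\sigma^2}\,d\nu(p),
\qquad
A_\nu(\sigma,\ell)=\{x : \kde_{\nu,\sigma}(x)>\ell\}.
\]
Fix an integer $1\le k\le d$. We normalize the kernel as if the space were $k$-dimensional, and use $t=\sigma^2$ as a time variable:
\[
G(x,t)=(2\pi t)^{-k/2}e^{-\|x\|^2/2t},
\qquad
\Theta_\nu(x,t)=\int G(x-p,t)\,d\nu(p).
\]
If $\nu$ is the volume measure of a $k$-plane, then $\Theta_\nu=1$ on that plane at all times.

Balls $B(p,r)$ are closed. A compact set $X$ has distance function $f_X$ and open offsets $X^r=\{f_X<r\}$. We write $\Haus^k$ for Hausdorff measure and $v_k$ for the volume of the unit $k$-ball. The \emph{Hausdorff content} $\HC_m(X)$ is the infimum of $\sum_i r_i^m$ over covers of $X$ by balls of radii $r_i$. Homology $\Hg_k$ is singular, with arbitrary coefficients unless stated otherwise.

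\subsection{Geometric Inference and the Size of Holes: A Review}

\paragraph{Changing the bandwidth.}
On the line, the number of modes cannot increase with $\sigma$~\cite{Sil}. In higher dimensions blurring can create modes~\cite{EFR}. The known substitutes include the maximum principle~\cite{Koe} and decay estimates for total persistence~\cite{CE}. The bandwidth has also been used as a second persistence parameter~\cite{BC,RS}, with maps induced by inclusions.

\paragraph{Reconstruction.}
Reconstruction theorems typically assume a lower bound on the reach~\cite{NSW} or on its relaxation, the $\alpha$-reach~\cite{CCL}. Their statistical versions also need every small ball centered on the shape to have substantial mass~\cite{CCM,CGLM}. Other work takes the superlevel sets of a density as the target~\cite{BMT,CC}.

We recall the main tool. A function $\phi:\R^d\to[0,\infty)$ is \emph{distance-like} if it is $1$-Lipschitz and proper and $\phi^2-\|x\|^2$ is concave. A point $x$ is \emph{$\alpha$-critical} if $\phi^2(x+h)\le\phi^2(x)+2\alpha\|h\|\phi(x)+\|h\|^2$ for all $h$. We write $\reach_\alpha(\phi)\ge R$ if no such point has $0<\phi(x)<R$, and we set $\reach_\alpha(X)=\reach_\alpha(f_X)$.

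\begin{theorem}[{\cite[Theorem 4.6]{CCM}}]\label{thm:ccm}
Let $\phi,\psi$ be distance-like with $\|\phi-\psi\|_\infty<\eps$ and $\reach_\alpha(\phi)\ge R$. If $\eps\le R/(5+4/\alpha^2)$, then $\{\psi\le r\}$ and $\{\phi\le\eta\}$ are homotopy equivalent for all $r\in[4\eps/\alpha^2,R-3\eps]$ and $\eta\in(0,R)$.
\end{theorem}

\paragraph{The size of holes.}
Suppose the offsets of $n$ points have a $k$-dimensional feature with death-to-birth ratio $\gamma$. Bobrowski, Kahle, and Skraba~\cite{BKS} showed $n\ge c(d,k)\gamma^k$. Bobrowski and Skraba~\cite{BS} found the asymptotically optimal constant as $\gamma\to\infty$, for fixed dimensions and $\mathbb{Z}_2$ coefficients.

Bounds independent of $d$ come from widths, which control lifespans~\cite{BCM} and are controlled by volume and content~\cite{Guth,LLNR,Pap}. The best published constant we know is Nabutovsky's~\cite{Nab}, who bounds the width by $4k\,\HC_k^{1/k}$. This gives $n\ge(c\gamma/k)^k$, which is empty unless $\gamma$ is at least of order $k$.

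Avvakumov and Nabutovsky~\cite{AN} proved that a compact subset $X$ of a Banach space can be homotoped into a complex of dimension $\lceil m\rceil-1$. The trajectories have length at most $c_1(m)\HC_m(X)^{1/m}$, and they sweep out content at most $c_2(m)\HC_m(X)$. Their Conjecture 1.6 asks for an absolute constant $c_1$ and for $c_2(m)=c^m$.

\subsection{Our Results}

None of the following depends on the ambient dimension.

\begin{itemize}
\item \textbf{Monotonicity} (Theorem~\ref{thm:mono}). There are functorial maps
\[
\Hg_k(A_\nu(\sigma,\ell))\to\Hg_k(A_\nu(\sigma',\ell'))
\quad\text{whenever } \sigma\le\sigma' \text{ and } \ell'\le(\sigma'/\sigma)^k\ell .
\]
Thus the two-parameter persistence module in degree $k$ extends to a strictly larger partial order.

\item \textbf{Inference without reach} (Theorem~\ref{thm:infer}). Let $X$ be any compact set and let $\nu\ge\Haus^k|_X/V$. For every $\sigma$ and every $\ell<(2\pi\sigma^2)^{k/2}/V$, the set $A_\nu(\sigma,\ell)$ carries all $k$-cycles of $X$. This level is optimal. Random samples do the same at an essentially optimal sample size (Theorem~\ref{thm:sample}). For closed topological manifolds of positive $\alpha$-reach, we recover the full homotopy type (Theorem~\ref{thm:recon}).

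\item \textbf{The size of holes} (Theorems~\ref{thm:cech} and~\ref{thm:fill}). Always $n\ge\gamma^k$, and this is tight up to a factor polynomial in $k$. Every compact $X\subset\R^d$ deforms into a complex of dimension $\lceil m\rceil-1$ within $X^\rho$, for any $\rho>\HC_m(X)^{1/m}$, sweeping out content at most $3(25\rho)^m$. The constant $1$ in the radius is optimal.
\end{itemize}

The last statement gives the conjectured $c_2(m)=c^m$ for Euclidean spaces. It bounds the distance of the homotopy from $X$, but not the lengths of its trajectories, so it does not settle the conjecture about $c_1$.

\paragraph{Origins of the method.}
Identity (S1) below is the computation behind Huisken's monotonicity formula~\cite{Hui}. Bounding Morse indices through partial convexity goes back to Andreotti and Frankel~\cite{AF} and Sha~\cite{Sha}, and White~\cite{Whi} studied the space-time topology of moving hypersurfaces. The sets $F_T$ of Section~\ref{sec:exit} are modeled on the flow of Ambrosio and Soner~\cite{AS} and its stochastic representation~\cite{ST}, although we use neither theory. Our duality argument is in the style of Duval and Sibony~\cite{DS}. Related small-ball estimates for martingales appear in~\cite{LPS}. For cycles of finite volume, the sharp filling radius in terms of volume is due to Bombieri and Simon~\cite{BoS}.

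\section{Persistent Homology is Monotone in the Bandwidth}

Let $\Gr$ be the compact set of orthogonal projections of $\R^d$ of rank $k$. For a smooth function $u(x,t)$ and $\Pi\in\Gr$, put
\[
L_\Pi u=\partial_tu-\tfrac12\tr(\Pi\nabla^2u),
\]
where $\nabla$ acts on $x$ only. We call $u$ \emph{supercaloric} if $L_\Pi u\ge0$ for every $\Pi\in\Gr$. For $W\subset\R^d\times\R$, we write $W_t$ for its slice at time $t$.

\subsection{Supercaloric Property for $\Theta_\nu$}

\begin{lemma}\label{lem:super}
\begin{itemize}
\item[(S1)] $L_\Pi G=G\cdot\|x-\Pi x\|^2/2t^2$. Hence $\Theta_\nu$ is supercaloric for $t>0$.
\item[(S2)] If $u_1,\dots,u_J$ are supercaloric and $\beta>0$, then so is the soft minimum $u=-\beta^{-1}\ln\sum_je^{-\beta u_j}$. It satisfies $\min_ju_j-\beta^{-1}\ln J\le u\le\min_ju_j$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\partial_tG=G\cdot(\|x\|^2/2t^2-k/2t)$ and $\nabla^2G=G\cdot(xx^\top/t^2-I/t)$, which gives (S1).

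For (S2), take probability weights $w_j$ proportional to $e^{-\beta u_j}$, and let $C$ be the covariance matrix of the vectors $\nabla u_j$ under these weights. Then $\partial_tu=\sum_jw_j\partial_tu_j$ and $\nabla^2u=\sum_jw_j\nabla^2u_j-\beta C$. So $L_\Pi u=\sum_jw_jL_\Pi u_j+\frac\beta2\tr(\Pi C)\ge0$. The bounds on $u$ are immediate.
\end{proof}

\subsection{Morse Property for Supercaloric Functions}

We use Morse theory for manifolds with boundary~\cite{Bra,Lau} in the following form. Let $h$ be a smooth function without critical points on a manifold $M$ with boundary. Suppose that $h^{-1}[c_0,c_1]$ is compact, and that the critical points of $h|_{\partial M}$ in it are nondegenerate with values in $(c_0,c_1)$. Then $h^{-1}[c_0,c_1]$ is homotopy equivalent, relative to $h^{-1}(c_0)$, to $h^{-1}(c_0)$ with cells attached. There is one cell for each of these critical points at which $h$ increases into $M$, and its dimension is the index.

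\begin{lemma}\label{lem:morse}
Let $\Omega$ be an open ball. Let $u$ be smooth and supercaloric on $\bar\Omega\times[a,b]$, with $u\le0$ on $\partial\Omega\times[a,b]$, and let $W=\{u>0\}$. Every compact subset of $W$ lies in a compact set $Y\subset W$ that is obtained from $Y_b$, up to homotopy, by attaching finitely many cells of dimension at most $k-1$. Consequently $\Hg_i(W_b)\to\Hg_i(W)$ is an isomorphism for all $i\ge k$.
\end{lemma}
\begin{proof}
Extend $u$ smoothly to a neighborhood of its domain. Choose $\eta>0$ with $u>3\eta$ on the given compact set. Take $c\in(\eta,2\eta)$ and $v\in\R^d$ with $|\langle v,x\rangle|<\eta$ on $\bar\Omega$, and set
\[
\tilde u=u+\langle v,x\rangle,\qquad Y=\{\tilde u\ge c\}\cap(\bar\Omega\times[a,b]).
\]
Then $Y$ contains the given set, lies in $W$, and avoids $\partial\Omega$.

We choose $(v,c)$ generically. The map $\Gamma(x,t)=(-\nabla u,\;u-\langle\nabla u,x\rangle)$ takes the value $(v,c)$ exactly where $\nabla\tilde u=0$ and $\tilde u=c$. A row operation shows that its Jacobian determinant is $\pm\,\partial_tu\cdot\det\nabla^2u$. By Sard's theorem, we may assume that $(v,c)$ is a regular value and is not attained at $t=a$ or $t=b$. Then $\{\tilde u=c\}$ is a smooth hypersurface. The critical points of $h=-t$ on it are the points of $\Gamma^{-1}(v,c)$. Near such a point the hypersurface is a graph over $x$, and the Hessian of $h$ on it is $\nabla^2u/\partial_tu$, which is nondegenerate.

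The function $h$ increases into $Y$ at such a point exactly when $\partial_tu<0$. In that case the index is the number of positive eigenvalues of $\nabla^2u$. If there were $k$ of them, the projection $\Pi$ onto their eigenvectors would give $\partial_tu\ge\frac12\tr(\Pi\nabla^2u)>0$, a contradiction. So all attached cells have dimension at most $k-1$.

Every relative cycle of $(W,W_b)$ is a relative cycle of some $(Y,Y_b)$. Hence $\Hg_i(W,W_b)=0$ for $i\ge k$, and the long exact sequence finishes the proof.
\end{proof}

\subsection{Monotonicity for Superlevel Sets}

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $\nu$ be any finite measure on $\R^d$. For all $\sigma\le\sigma'$ and $\ell'\le(\sigma'/\sigma)^k\ell$ there are homomorphisms
\[
\Hg_k(A_\nu(\sigma,\ell))\longrightarrow\Hg_k(A_\nu(\sigma',\ell')).
\]
They are compatible with composition, and they are induced by inclusion whenever $\ell'\le\ell$.
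\end{theorem}
\begin{proof}
Let $t=\sigma^2$, $t'=\sigma'^2$, and $\theta'=\ell'/(2\pi t')^{k/2}$. Consider
\[
W=\{(x,s): t\le s\le t',\ \Theta_\nu(x,s)>\theta'\}.
\]
Its last slice is $A_\nu(\sigma',\ell')$. By the hypothesis on $\ell'$, its first slice contains $A_\nu(\sigma,\ell)$. Since $\Theta_\nu\to0$ at spatial infinity, uniformly on $[t,t']$, Lemma~\ref{lem:morse} applies to $\Theta_\nu-\theta'$ on a large ball. We define the map as
\[
\Hg_k(A_\nu(\sigma,\ell))\to\Hg_k(W)\xleftarrow{\ \cong\ }\Hg_k(A_\nu(\sigma',\ell')).
\]
For two consecutive steps, both sets $W$ lie in the set $W$ of the combined step. This gives compatibility with composition. If $\ell'\le\ell$, then $A_\nu(\sigma,\ell)\times[t,t']\subset W$, because $\kde_{\nu,\sigma}$ is nondecreasing in $\sigma$. Sliding along $[t,t']$ then identifies our map with the inclusion.
\end{proof}

So a class present at level $\ell$ and bandwidth $\sigma$ is, at bandwidth $\sigma'$, already present at level $(\sigma'/\sigma)^k\ell$. It may have been filled in, but it cannot have been born late.

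\paragraph{The exponent is optimal.}
Let $\nu$ be the volume measure of a $k$-sphere $X$ of very large radius. For $\sigma\in[1,2]$, the function $\Theta_\nu(x,\sigma^2)$ is uniformly close to $e^{-f_X(x)^2/2\sigma^2}$. Suppose $a>k$, and take $\ell=c(2\pi)^{k/2}$ with $2^{k-a}<c<1$. The inclusion $A_\nu(1,\ell)\subset A_\nu(2,\ell)$ is nonzero on $\Hg_k$. But $A_\nu(2,2^a\ell)$ is empty, so the inclusion cannot factor through it.

\section{Transporting Cycles using Exit Measures}\label{sec:exit}

To follow the cycles of a given set, we use all supercaloric functions at once. In this section $X\subset\R^d$ is compact and $\Omega$ is an open ball containing it.

Let $y\in\bar\Omega$ and $T\ge0$. A probability measure $\omega$ on $X$ is an \emph{exit measure at $(y,T)$} if there is a finite positive measure $\lambda$ on $Q=\bar\Omega\times[0,T]\times\Gr$ such that, for every smooth $u$,
\begin{equation}\label{eq:exit}
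u(y,T)=\int u(p,0)\,d\omega(p)+\int L_\Pi u(x,t)\,d\lambda(x,t,\Pi).
\end{equation}
Only the values of $u$ near $\bar\Omega\times[0,T]$ matter. Let $F_T$ be the set of $y\in\bar\Omega$ for which an exit measure at $(y,T)$ exists.

For intuition, picture a particle that starts at $y$ and at each moment diffuses within a $k$-plane of its choice. If it surely lands in $X$ after time $T$, its landing distribution is an exit measure. Our proofs use only \eqref{eq:exit}.

\subsection{Duality and Transport}

\begin{lemma}\label{lem:dual}
If $y\in\bar\Omega\setminus F_T$, there is a smooth $u$ with $L_\Pi u>0$ on $Q$, with $u(\cdot,0)>0$ on $X$, and with $u(y,T)<0$.
\end{lemma}
\begin{proof}
The triples $(L_\Pi u,\;u(\cdot,0)|_X,\;-u(y,T))$ form a linear subspace of $C(Q)\oplus C(X)\oplus\R$. Suppose it misses the open cone of strictly positive triples. The Hahn--Banach and Riesz theorems then give positive measures $\lambda,\omega$ and a number $c\ge0$, not all zero, with
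\[
c\,u(y,T)=\int u(\cdot,0)\,d\omega+\int L_\Pi u\,d\lambda\qquad\text{for all }u.
\]
Taking $u=1$ and $u=t$ gives $\omega(X)=c$ and $\lambda(Q)=cT$. So $c>0$, and $\omega/c$ is an exit measure.
\end{proof}

\begin{theorem}[Transport]\label{thm:transport}
Let $T>0$, and let $U'\subset U$ be open sets with $F_s\subset U$ for all $s\in[0,T]$ and $F_T\subset U'$. Then $X$ has a neighborhood $N\subset U$ in which every $k$-cycle is homologous, within $U$, to a cycle in $U'$. If $F_T=\emptyset$, then the inclusion $X\to U$ is homotopic to a map into a polyhedron of dimension at most $k-1$.
\end{theorem}
\begin{proof}
The set
\[
K=\big((\bar\Omega\setminus U)\times[0,T]\big)\cup\big((\bar\Omega\setminus U')\times\{T\}\big)
\]
is compact. For each $(y,s)\in K$, Lemma~\ref{lem:dual} gives a smooth function that is positive on $X\times\{0\}$ and negative at $(y,s)$. By compactness it is supercaloric up to a time slightly beyond $s$. Add a smooth function of $t$ that vanishes for $t\le s$ and then grows quickly. This makes it supercaloric on all of $\bar\Omega\times[0,T]$.

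Select finitely many of these functions whose minimum is negative on $K$. Include also the concave function $R^2-\|x-o\|^2$, where $\Omega$ has center $o$ and radius $R$. For large $\beta$, their soft minimum $u$ is supercaloric, positive on $X\times\{0\}$, negative on $K$, and nonpositive over $\partial\Omega$.

Let $W=\{u>0\}$ and $N=W_0$. The projection $(x,t)\mapsto x$ sends $W$ into $U$ and $W_T$ into $U'$. The first claim now follows from Lemma~\ref{lem:morse}.

For the second claim take $U'=\emptyset$, so that $W_T=\emptyset$. By Lemma~\ref{lem:morse}, $X\times\{0\}$ lies in a set $Y\subset W$ homotopy equivalent to a finite simplicial complex of dimension at most $k-1$. So $X\to U$ factors through this complex up to homotopy. Since $U$ is open, the map from the complex to $U$ can be made piecewise linear.
\end{proof}

\subsection{Gaussian Bounds for Exit Measures}

\begin{lemma}\label{lem:bounds}
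An exit measure $\omega$ at $(y,T)$ has the following properties.
\begin{itemize}
\item[(E1)] $\int\|p-y\|^2\,d\omega(p)=kT$. Hence $f_X(y)\le\sqrt{kT}$ and $\omega(B(y,\sqrt{2kT}))\ge\frac12$. Also $F_T=\emptyset$ for large $T$.
\item[(E2)] $\omega(B(p,r))\le(r/\|y-p\|)^k$ and $\omega(B(p,r))\le(er^2/kT)^{k/2}$, for all $p$ and $r>0$.
\item[(E3)] $\omega(B(p,r))\le(r/f_X(y))^k$, for all $p$ and $r>0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (E1), use $u=\|x-y\|^2+kt$ in \eqref{eq:exit}; it has $L_\Pi u=0$. The consequences follow from Markov's inequality and the boundedness of $\Omega$.

For (E2), use $u=G(x-p,t+b)$ with $b=r^2/k$. By (S1), $\Theta_\omega(p,b)\le G(y-p,T+b)$. Since $G(x-p,b)\ge(2\pi eb)^{-k/2}$ on $B(p,r)$, we get
\[
\omega(B(p,r))\le(2\pi eb)^{k/2}\,G(y-p,T+b).
\]
Now use $\max_\tau G(z,\tau)=(2\pi e\|z\|^2/k)^{-k/2}$ for the first bound, and $G(z,T+b)\le(2\pi T)^{-k/2}$ for the second.

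For (E3), place $y$ at the origin and let $\delta=f_X(y)$. We may assume that $r<\delta$ and that $B(p,r)$ meets $X$, so $p\ne0$. Put $c=\delta^2/(\delta^2-r^2)$. Then $cr^2=(c-1)\delta^2$. Every $x\in X\cap B(p,r)$ has $\|x\|\ge\delta$, so
\[
\|x-cp\|^2=c\|x-p\|^2-(c-1)\|x\|^2+c(c-1)\|p\|^2\le c(c-1)\|p\|^2=\|cp\|^2\,r^2/\delta^2 .
\]
Thus $X\cap B(p,r)\subset B(cp,\|cp\|r/\delta)$, and we apply the first bound of (E2) to this ball.
\end{proof}

As $r\to0$, these estimates bound $\omega$ by a multiple of $\Haus^k$. The next theorem gives the exact multiple, even though $X$ need not be rectifiable. Its proof is in Appendix~\ref{app:density}.

\begin{theorem}\label{thm:density}
Suppose $\Haus^k(X)<\infty$ and $T>0$. An exit measure $\omega$ at $(y,T)$ satisfies
\[
\omega(E)\le\int_EG(y-p,T)\,d\Haus^k(p)\qquad\text{for every Borel set }E\subset X.
\]
\end{theorem}

\section{Reconstruction and Topological Estimation without Reach}\label{sec:recon}

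Let $X\subset\R^d$ be compact, and let $\nu$ be a probability measure with
\begin{equation}\label{eq:model}
\nu\ge\Haus^k|_X/V
\end{equation}
for some $V<\infty$. For example, half of the data may be uniform on $X$ and the other half arbitrary, with $V=2\Haus^k(X)$. The level that a flat $k$-plane of this density would reach is
\[
\ell_\sigma=(2\pi\sigma^2)^{k/2}/V .
\]
Taking $E=X$ and $E=X\cap B(y,\sqrt{2k}\,\sigma)$ in Theorem~\ref{thm:density}, and using (E1), we obtain
\begin{equation}\label{eq:mass}
\kde_{\nu,\sigma}(y)\ge\ell_\sigma
\quad\text{and}\quad
\nu\big(X\cap B(y,\sqrt{2k}\,\sigma)\big)\ge\ell_\sigma/2
\qquad\text{for all }y\in F_{\sigma^2}.
\end{equation}

\subsection{Superlevel Sets Carry Every Cycle}

\begin{theorem}[Inference without reach]\label{thm:infer}
Assume only \eqref{eq:model}. Let $\sigma>0$, $0<\ell<\ell_\sigma$, and $r>\sqrt k\,\sigma$. Every $k$-cycle in $X$, or in a sufficiently small neighborhood of $X$, is homologous within $X^r$ to a cycle in $A_\nu(\sigma,\ell)\cap X^r$.
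\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:transport} with $T=\sigma^2$, $U=X^r$, and $U'=A_\nu(\sigma,\ell)\cap X^r$. Its hypotheses hold by (E1) and \eqref{eq:mass}.
\end{proof}

A large $k$-sphere shows that no level above $\ell_\sigma$ works. The superlevel set need not contain $X$, since $X$ may have long, thin parts of negligible mass. The theorem says that cycles can always be rerouted to avoid such parts. For manifolds, the top degree controls all the others.

\begin{corollary}
Suppose also that $X$ is a closed topological $k$-manifold and that there is a retraction $\varrho:X^r\to X$. Then $\varrho_*:\Hg_j(A_\nu(\sigma,\ell)\cap X^r;\mathbb{Z}_2)\to\Hg_j(X;\mathbb{Z}_2)$ is onto for every $j$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:infer} gives a class $z$ with $\varrho_*z=[X]$. For any cohomology class $a$ of $X$ we have $\varrho_*(\varrho^*a\frown z)=a\frown[X]$. By Poincar\'e duality, every homology class of $X$ has this form.
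\end{proof}

\subsection{Homotopy Equivalent Reconstruction under $\alpha$-Reach}

For manifolds of positive $\alpha$-reach, the usual lower bound on the mass of balls need not be assumed, because it follows from the topology. This is a dimension-free relative of the volume bounds of Greene and Petersen~\cite{GP}. We need a standard retraction (compare~\cite{Kim}), constructed in Appendix~\ref{app:retract}.

\begin{lemma}\label{lem:retract}
If $\reach_\alpha(X)\ge R$, there is a retraction $\varrho:X^R\to X$ with $\|\varrho(y)-y\|\le f_X(y)/\alpha$. Moreover, $\{f_X\le\eta\}$ deformation retracts onto $X$ for every $\eta<R$.
\end{lemma}

\begin{lemma}\label{lem:near}
Let $X$ be a closed topological $k$-manifold with $\reach_\alpha(X)\ge R>\sqrt k\,\sigma$. Then every $x\in X$ is within distance $\sqrt k\,\sigma/\alpha$ of a point of $F_{\sigma^2}$.
\end{lemma}
\begin{proof}
By (E1) and Lemma~\ref{lem:retract}, it suffices to find $y\in F_{\sigma^2}$ with $\varrho(y)=x$. Suppose there is none. Apply Theorem~\ref{thm:transport} with $U=X^R$ and $U'=U\setminus\varrho^{-1}(x)$, and then apply $\varrho$. This represents the $\mathbb{Z}_2$ fundamental class of $X$ by a cycle in $X\setminus\{x\}$, which is impossible.
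\end{proof}

\begin{theorem}[Reconstruction]\label{thm:recon}
Let $X$ be a closed topological $k$-manifold with $V=\Haus^k(X)<\infty$ and $\reach_\alpha(X)\ge R>\sqrt k\,\sigma$. Let $\nu=\Haus^k|_X/V$ and
\[
\eps=\sigma\Big((\alpha^{-1}+\sqrt2)\sqrt k+\sqrt{2\ln(3/\ell_\sigma)}\Big).
\]
If $\eps\le R/(5+4/\alpha^2)$, then $\{\kde_{\nu,\sigma}\ge e^{-r^2/2\sigma^2}\}$ is homotopy equivalent to $X$ for every $r\in[4\eps/\alpha^2,R-3\eps]$.
\end{theorem}
\begin{proof}
Let $\psi=\sqrt{-2\sigma^2\ln\kde_{\nu,\sigma}}$. We first check that $\psi$ is distance-like. It is proper because $\psi\ge f_X$. The function $\psi^2-\|x\|^2$ is concave because the logarithm of a Laplace transform is convex (see also~\cite{CC}). Let $w_x$ be the probability measure proportional to $e^{-\|x-p\|^2/2\sigma^2}d\nu(p)$, and let $\bar p$ be its mean. Then $\nabla(\psi^2)=2(x-\bar p)$. Two uses of Jensen's inequality give
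\[
\|x-\bar p\|^2\le\int\|x-p\|^2\,dw_x\le2\sigma^2\ln\int e^{\|x-p\|^2/2\sigma^2}\,dw_x=\psi(x)^2,
\]
so $\psi$ is $1$-Lipschitz.

By Lemma~\ref{lem:near} and \eqref{eq:mass}, every ball of radius $s=(\alpha^{-1}+\sqrt2)\sqrt k\,\sigma$ centered on $X$ has mass at least $q=\ell_\sigma/2$. In particular $\ell_\sigma\le2$. Hence $\kde_{\nu,\sigma}\ge q\,e^{-(f_X+s)^2/2\sigma^2}$, and so
\[
0\le\psi-f_X\le s+\sigma\sqrt{2\ln(1/q)}<\eps .
\]
Now apply Theorem~\ref{thm:ccm} with $\phi=f_X$, followed by Lemma~\ref{lem:retract}.
\end{proof}

Since $\eps\to0$ as $\sigma\to0$, the theorem applies at all small bandwidths. It needs no smoothness and allows any codimension.

\section{Sharp Bounds on the Size of Holes}

\subsection{Persistence of a Point Set}

\begin{theorem}\label{thm:cech}
Let $P\subset\R^d$ have $n$ points and let $0<b\le r$. If $\Hg_k(P^b)\to\Hg_k(P^r)$ is nonzero, then
\[
n\ge(r/b)^k .
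\]
\end{theorem}
\begin{proof}
Let $X=\bigcup_{p\in P}B(p,b)$, and let $\omega$ be an exit measure at any $(y,T)$. By (E2),
\[
1\le\sum_{p\in P}\omega(B(p,b))\le n\,(b/f_P(y))^k .
\]
So if $r>n^{1/k}b$, every $F_T$ lies in $P^r$. Theorem~\ref{thm:transport}, with $U=P^r$, $U'=\emptyset$, and $T$ large, shows that the map is zero.
\end{proof}

Thus features with ratio at least $1+\eps$ occur only in degrees $k\le\ln n/\ln(1+\eps)$.

The bound is nearly attained. For $k\ge3$ and $\varphi<\pi/2$, the unit $k$-sphere can be covered by $O(k^{3/2}\log k)/\sin^k\varphi$ caps of angular radius $\varphi$~\cite{BW}. Let $P$ consist of their centers. The balls $B(p,\sin\varphi)$ cover the concentric sphere of radius $\cos\varphi$, and this sphere does not bound until the offsets reach the origin at radius $1$. So the ratio is at least $1/\sin\varphi$.

\subsection{Fillings and Hausdorff Content}

We say that $X$ \emph{collapses in $U$} if the inclusion $X\to U$ is homotopic to a map into a polyhedron of dimension at most $k-1$. In that case every cycle of $X$ of degree at least $k$ bounds in $U$.

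\begin{theorem}\label{thm:fill}
Let $X\subset\R^d$ be compact, let $1\le m\le d$ be real, and let $k=\lceil m\rceil$.
\begin{itemize}
\item[(a)] If $\HC_m(X\cap B(y,R))\le(R/5)^m$ for all $y$, then $X$ collapses in $X^R$.
\item[(b)] If $\rho>\HC_m(X)^{1/m}$, then $X$ collapses in an open set $U\subset X^\rho$ with $\HC_m(U)\le3(25\rho)^m$.
\end{itemize}
\end{theorem}
\begin{proof}
We use $\min(1,a^k)\le a^m$ for $a\ge0$. Let $\omega$ be an exit measure at $(y,T)$ with $T>0$, and put $R=\sqrt{2kT}$. By (E2), any ball of radius $r$ has $\omega$-measure at most $(\sqrt{2e}\,r/R)^m$. By (E1), any cover of $X\cap B(y,R)$ by balls of radii $r_i$ therefore satisfies
\begin{equation}\label{eq:content}
\sum_ir_i^m\ge\tfrac12\big(R/\sqrt{2e}\big)^m>(R/5)^m .
\end{equation}
Under the hypothesis of (a), this forces $F_T=\emptyset$ for $T=R^2/2k$. The earlier sets $F_s$ lie in $X^R$ by (E1), so Theorem~\ref{thm:transport} proves (a).

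For (b), cover $X$ by balls $B_i=B(p_i,r_i)$ with $r_i>0$ and $\sum_ir_i^m<\rho^m$. Let $F=\bigcup_{T\ge0}F_T$. If $y\in F\setminus X$, then (E3) gives
\[
1\le\sum_i\omega(B_i)\le\sum_i(r_i/f_X(y))^m<(\rho/f_X(y))^m .
\]
Hence $F\subset X^\rho$.

To bound the content of $F$, let $\mu$ be the measure with mass $r_i^m$ at each $p_i$. Consider $y\in F_T$ outside all of the balls $B(p_i,2r_i)$. Then $T>0$, and every $B_i$ that meets $B(y,R)$ has $r_i<R$. Its center thus lies in $B(y,2R)$, so \eqref{eq:content} gives
\[
\mu(B(y,2R))\ge\tfrac12\big(R/\sqrt{2e}\big)^m .
\]
These radii are bounded, by (E1). The Vitali covering lemma gives disjoint balls $B(y_j,2R_j)$ of this kind such that the balls $B(y_j,10R_j)$ cover all such points $y$. Disjointness yields
\[
\sum_j(10R_j)^m\le2\big(10\sqrt{2e}\big)^m\mu(\R^d)\le2(24\rho)^m .
\]
Together with the balls $B(p_i,2r_i)$, this covers $F$ at total cost at most $3(24\rho)^m$. Enlarge all radii by the factor $25/24$, take the union of the open balls, and intersect it with $X^\rho$ to obtain $U$. Theorem~\ref{thm:transport} with $T$ large completes the proof.
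\end{proof}

The unit $k$-sphere has $\HC_k\le1$ and does not bound in its open $1$-offset. So the radius in (b) cannot be improved for any integer $m<d$.

Part (b) also gives the boxing inequality with an exponential constant. If $D\subset\R^d$ is a bounded open set and $1\le m\le d-1$, then
\[
\HC_m(D)\le3\cdot25^m\,\HC_m(\partial D).
\]
Indeed, by Borsuk's separation criterion, $\partial D$ cannot collapse in the complement of a point of $D$. So the set $U$ for $X=\partial D$ contains $D$.

\section{Sampling and Approximation Observations}

\paragraph{Random samples.}
Without a lower bound on the mass of balls, samples can approach $X$ arbitrarily slowly in Hausdorff distance. Its $k$-cycles are nevertheless found at the usual rate.

\begin{theorem}\label{thm:sample}
Assume only \eqref{eq:model}, and let $r=5\sqrt k\,\sigma$. Let $P$ consist of
\[
n\ge\frac{2}{\ell_\sigma}\ln\frac{2}{\ell_\sigma\delta}
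\]
independent samples from $\nu$. With probability at least $1-\delta$, every $k$-cycle of $X$ is homologous within $X^r$ to a cycle in $(P\cap X)^r$.
\end{theorem}
\begin{proof}
Let $s=\sqrt{2k}\,\sigma$, and take a maximal family of disjoint balls of radius $s$ centered in $F_{\sigma^2}$. By \eqref{eq:mass} there are at most $2/\ell_\sigma$ of them, and each misses $P\cap X$ with probability at most $e^{-n\ell_\sigma/2}$. So with probability at least $1-\delta$ none is missed. Then every point of $F_{\sigma^2}$ is within $3s<r$ of $P\cap X$. Apply Theorem~\ref{thm:transport} with $U=X^r$ and $U'=(P\cap X)^r$.
\end{proof}

Since $v_k\le(2\pi e/k)^{k/2}$, we have $1/\ell_\sigma\le9^kV/(v_kr^k)$. This is the form of the sample size known for smooth manifolds of reach comparable to $r$~\cite{NSW}. It is optimal up to a factor $C^k$ for constant $\delta$. To see this, let $X$ consist of $N$ distant $k$-spheres of radius $2r$. Each must be sampled, which takes $\Omega(N\log N)$ points.

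In the setting of Theorem~\ref{thm:recon}, the same event and Lemma~\ref{lem:near} place a sample within $(\alpha^{-1}+3\sqrt2)\sqrt k\,\sigma$ of every point of $X$. That proof therefore also applies to the empirical measure, with $q=1/n$ and
\[
\eps=\sigma\Big((\alpha^{-1}+3\sqrt2)\sqrt k+\sqrt{2\ln(2n)}\Big).
\]

\paragraph{Coresets and noise.}
If $\|\kde_{\nu,\sigma}-\kde_{\nu',\sigma}\|_\infty\le\eta$, then Theorem~\ref{thm:infer} holds for $\nu'$ at every level below $\ell_\sigma-\eta$. So it passes to the kernel coresets used in~\cite{PWZ}. Adding $N(0,s^2I)$ noise to $\nu$ replaces $\kde_{\nu,\sigma}$ by a constant multiple of $\kde_{\nu,\sqrt{\sigma^2+s^2}}$. Since Theorem~\ref{thm:infer} holds at every bandwidth, it covers this noise as well.

\section{Discussion}

\subsection{One-Sided Guarantees}

Theorems~\ref{thm:infer} and~\ref{thm:sample} say that no hole is missed. They do not say that every hole seen is real, and under \eqref{eq:model} alone no method could. Adding finitely many points inside a $k$-sphere can fill the hole in $X^r$ without changing $\Haus^k|_X$. Some hypothesis, such as that of Theorem~\ref{thm:recon}, is needed for the converse.

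\subsection{Open Questions}

\begin{itemize}
\item Can the homotopy in Theorem~\ref{thm:fill} be chosen with trajectories of length $O(\rho)$? This would complete the Euclidean case of the conjecture in~\cite{AN}.
\item Which modules over the enlarged partial order of Theorem~\ref{thm:mono} come from measures, and how quickly can the new maps be computed?
\item Identity (S1) uses the Gaussian in an essential way. What is the optimal exponent for the Laplace and triangle kernels?
\end{itemize}

\appendix

\section{Details on the Density of Exit Measures}\label{app:density}

We prove Theorem~\ref{thm:density}. Let $\omega$ and $\lambda$ satisfy \eqref{eq:exit} with $T>0$. The plan is to show that $\omega$ has a $k$-dimensional density at every point, and then to apply Preiss's theorem. Fix $p\in\R^d$, and write $z=x-p$ and $C_0=(2\pi T)^{-k/2}$.

\begin{lemma}\label{lem:marginal}
For every Borel function $\varphi\ge0$ and every continuous function $b>0$ on $[0,T]$,
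\[
\int\varphi(t)\,G(z,t+b(t))\,d\lambda\le C_0\int_0^T\varphi(t)\,dt .
\]
In particular, $\lambda$ gives no mass to $\{t=0\}$.
\end{lemma}
\begin{proof}
First let $b$ be constant and $\varphi$ smooth. Use $u=\big(\int_0^t\varphi\big)G(z,t+b)$ in \eqref{eq:exit}. This function vanishes at $t=0$ and has $u(y,T)\le C_0\int_0^T\varphi$. By (S1), $L_\Pi u\ge\varphi\,G(z,t+b)$, which gives the claim.

This is an inequality between measures on $[0,T]$, so it extends to Borel $\varphi$. Splitting $[0,T]$ into intervals extends it to step functions $b$, and Fatou's lemma extends it to continuous $b$.
\end{proof}

\begin{lemma}\label{lem:limit}
The limit $g(p)=\lim_{b\to0}\Theta_\omega(p,b)$ exists, and $g(p)\le G(y-p,T)$.
\end{lemma}
\begin{proof}
For $b\ge0$ and $t>0$, let
\[
h_b=G(z,t+b)\,\frac{\|z-\Pi z\|^2}{2(t+b)^2}.
\]
By \eqref{eq:exit} and (S1), for $b>0$ we have
\[
\Theta_\omega(p,b)=G(y-p,T+b)-\int h_b\,d\lambda .
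\]
Fatou's lemma shows that $\int h_0\,d\lambda<\infty$. It remains to prove that $\int h_b\,d\lambda\to\int h_0\,d\lambda$.

Fix $M>0$ and let $E_b=\{b\|z\|^2\le Mt^2\}$. On $E_b$,
\[
h_b\le h_0\exp\Big(\frac{b\|z\|^2}{2t(t+b)}\Big)\le e^{M/2}h_0 .
\]
Every point with $t>0$ lies in $E_b$ once $b$ is small. By dominated convergence, $\int_{E_b}h_b\,d\lambda\to\int h_0\,d\lambda$.

Outside $E_b$, put $\tau=t+b$ and $\xi=\|z\|^2/\tau$, so that $\xi>Mt^2/(b\tau)$. We have $G(z,\tau)=2^{k/2}e^{-\xi/4}G(z,2\tau)$ and $\xi e^{-\xi/8}<3$. Therefore
\[
h_b\le\frac{\xi}{2\tau}\,G(z,\tau)\le\frac{2^{k/2+1}}{\tau}\exp\Big(-\frac{Mt^2}{8b\tau}\Big)\,G(z,2\tau).
\]
Apply Lemma~\ref{lem:marginal} with the function $t\mapsto t+2b$, and substitute $t=bs$. This gives
\[
\int_{Q\setminus E_b}h_b\,d\lambda\le2^{k/2+1}C_0\int_0^\infty\frac{1}{1+s}\exp\Big(-\frac{Ms^2}{8(1+s)}\Big)\,ds .
\]
The right side does not depend on $b$, and it tends to $0$ as $M\to\infty$.
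\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $N(s)=\omega(B(p,\sqrt{2s}))$. Lemma~\ref{lem:limit} says that
\[
(2\pi b)^{-k/2}\int e^{-s/b}\,dN(s)\to g(p)\qquad\text{as }b\to0 .
\]
If $g(p)>0$, Karamata's Tauberian theorem~\cite[\S XIII.5]{Fel} turns this into $N(s)\sim g(p)(2\pi s)^{k/2}/\Gamma(k/2+1)$ as $s\to0$. If $g(p)=0$, then $N(b)\le e\int e^{-s/b}\,dN(s)=o(b^{k/2})$. In both cases,
\[
\lim_{r\to0}\frac{\omega(B(p,r))}{v_kr^k}=g(p).
\]

A measure with density zero on a set of finite $\Haus^k$ measure gives that set no mass~\cite[Theorem 6.9]{Mat}. Since $\Haus^k(X)<\infty$, it follows that $0<g<\infty$ at $\omega$-almost every point.

Preiss's theorem~\cite{Pre,DL} states that a Radon measure whose $k$-density exists and is positive and finite almost everywhere is rectifiable. That is, it equals its density times $\Haus^k$ restricted to a countably $k$-rectifiable set. Thus $\omega=g\,\Haus^k|_S$ for some $S\subset X$. The bound $g(p)\le G(y-p,T)$ completes the proof.
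\end{proof}

\section{Details on the Retraction under $\alpha$-Reach}\label{app:retract}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
Let $0<f_X(y)<R$. Let $Z\subset X$ be the set of nearest points to $y$, and let $c$ be the point of its convex hull closest to $y$. Write $c$ as an average of points $p\in Z$. Averaging $\|y+h-p\|^2$ in the same way gives
\[
f_X^2(y+h)\le f_X^2(y)+2\langle h,y-c\rangle+\|h\|^2 .
\]
Since $y$ is not $\alpha$-critical, $\|y-c\|>\alpha f_X(y)$. Hence the unit vector $v=(c-y)/\|c-y\|$ satisfies
\[
\langle v,p-y\rangle>\alpha f_X(y)\qquad\text{for all nearest points }p .
\]
This condition is convex in $v$. It persists near $y$, because the set of nearest points is upper semicontinuous. A partition of unity therefore gives a smooth vector field on $X^R\setminus X$, of norm at most $1$, along which $f_X$ decreases at rate at least $\alpha$.

The flow line from $y$ thus has length at most $f_X(y)/\alpha$ and converges to a point $\varrho(y)\in X$. Put $\varrho(x)=x$ on $X$. The same length bound, applied to the tails of the flow lines, shows that $\varrho$ is continuous. Moving each $y$ along its flow line to the point where $f_X=(1-s)f_X(y)$, for $s\in[0,1]$, gives the deformation retraction.
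\end{proof}

\end{document}
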